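\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\O}{\mathsf O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Convexity and submetries via squared distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a submetry from a Euclidean space onto a metric space $X$, Mendes showed that the metric of $X$ determines which closed subsets have convex pre-image. He also extended part of Kostant's Convexity Theorem to submetries with a fat section.

We give short proofs of both theorems, using nothing deeper than the existence of supporting hyperplanes. They rest on a description of the convex hull by squared distances, which passes unchanged through any submetry.

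The argument also frees the second theorem from the hypothesis that the origin is a fiber.
\end{abstract}

\maketitle

\section{Introduction}

In the language of polar representations \cite{Dadok85}, Kostant's Convexity Theorem \cite[Theorem 8.2]{Kostant73} reads:

\begin{theorem}[Kostant]
\label{T:Kostant}
Suppose a compact group $G$ acts on $V$ by a polar representation with connected orbits. If $\Sigma$ is a section, $W$ its Weyl group, and $\pi_\Sigma\colon V\to\Sigma$ the orthogonal projection, then $\pi_\Sigma(G\cdot v)=\conv(W\cdot v)$ for each $v\in\Sigma$.
\end{theorem}

It follows that the $G$-invariant convex sets in $V$ match the $W$-invariant convex sets in $\Sigma$. Mendes \cite{Mendes22} traced this correspondence to the fact that $V/G$ and $\Sigma/W$ are isometric. He works with \emph{submetries}, the maps that send each closed ball onto the closed ball of the same radius about the image of its center. The purpose of this note is to give a simpler proof of his main results.

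Throughout, $V$ and $V'$ are Euclidean spaces, that is, finite-dimensional real inner product spaces. Subsets of a metric space carry the restricted metric, and $\delta_S$ is the distance function to a non-empty subset $S$. A set is \emph{saturated} for a map if it is a union of fibers. The first result is \cite[Theorem A]{Mendes22}:

\begin{mainthm}[Mendes]
\label{MT:quotient}
For a submetry $\sigma\colon V\to X$ and a non-empty closed set $S\subset X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\sigma^{-1}(S)$ is convex.
\item $\delta_S$ restricts to a submetry $\overline{X\setminus S}\to[0,\infty)$.
\end{enumerate}
\end{mainthm}

For closed sets, the next statement is a consequence, and is \cite[Corollary B]{Mendes22}. We prove it for all sets.

\begin{maincor}
\label{MC:isometry}
Suppose $\sigma\colon V\to X$ and $\sigma'\colon V'\to X'$ are submetries, and $\varphi$ is an isometry of $X$ onto $X'$. Then $\sigma^{-1}(S)\mapsto(\sigma')^{-1}(\varphi(S))$, for $S\subset X$, puts the saturated convex subsets of $V$ in bijection with those of $V'$, and closed sets correspond to closed sets.
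\end{maincor}

A linear subspace $\Sigma\subset V$ is a \emph{fat section} of a submetry $\sigma\colon V\to X$ if the restriction $\sigma|_\Sigma\colon\Sigma\to X$ is again a submetry. The second main result is \cite[Theorem C]{Mendes22}. There it is assumed that $\{0\}$ is a fiber, which we do not need.

\begin{mainthm}
\label{MT:fatsection}
If $\Sigma$ is a fat section of a submetry $\sigma\colon V\to X$, and $\pi_\Sigma\colon V\to\Sigma$ is the orthogonal projection, then:
\begin{enumerate}[(a)]
\item Each fiber $F$ satisfies
\[\pi_\Sigma(F)\subset\conv(F\cap\Sigma)=\conv(F)\cap\Sigma=\pi_\Sigma(\conv(F)).\]
\item Each saturated convex set $K\subset V$ satisfies $\pi_\Sigma(K)=K\cap\Sigma$.
\item Intersecting with $\Sigma$ (equivalently, projecting to $\Sigma$) puts the $\sigma$-saturated convex subsets of $V$ in bijection with the $\sigma|_\Sigma$-saturated convex subsets of $\Sigma$.
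\end{enumerate}
\end{mainthm}

All three statements come from one description of convex hulls. For a non-empty subset $S$ of any metric space $X$, put
\[H_X(S)=\Big\{p\in X\ \Big|\ \sup_{q\in X}\big(\delta_S(q)^2-d(q,p)^2\big)<\infty\Big\}.\]
In Euclidean space, and for closed sets, this is the convex hull (Lemma \ref{L:hull}). The supremum does not change under a submetry, and so:

\begin{mainthm}
\label{MT:hull}
For a submetry $\sigma\colon V\to X$ and a non-empty closed set $S\subset X$,
\[\conv(\sigma^{-1}(S))=\sigma^{-1}(H_X(S)).\]
\end{mainthm}

In \cite{Mendes22}, Theorem \ref{MT:quotient} is deduced from results of Kapovitch and Lytchak, chiefly \cite[Example 6.6]{KL22}, which treats sets with empty interior and has to be adapted to the general case. Theorem \ref{MT:fatsection} then takes several further steps: a Homothetic Transformation Lemma, proved with Alexandrov geometry; a splitting of $\sigma$ along its fixed points; the saturation of polars and convex hulls; and an argument with order-preserving bijections based on the Bipolar Theorem. None of this is used here, and part (a) becomes an application of Pythagoras' theorem. We know of no other proof in this generality. The recent paper \cite{Shi26}, for example, quotes the theorem from \cite{Mendes22}.

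Some of our ingredients have precedents. When $\{0\}$ is a fiber, \cite[Section 3]{Mendes22} shows that closed convex hulls of saturated sets are saturated (by an argument attributed there to Radeschi) and are determined by the metric of $X$. Theorem \ref{MT:hull} is an explicit and unconditional form of this. Lemma \ref{L:hull} is a special case of a known fact about Asplund's function \cite{Asplund69}, see Remark \ref{R:Asplund}, and we include a direct proof. Computing a supremum fiber by fiber is also how Fenchel conjugates are transferred in the work of Lewis \cite{Lewis96} and of Jeong and Gowda \cite{JG23}. In their setting the base is a convex cone and the fibers lie on spheres about the origin. Our contribution is the observation that, with squared distances in place of linear functionals, this works for every submetry and yields all the results above.

Finally, Mendes asks in \cite[Section 1]{Mendes22} whether the full conclusion of Theorem \ref{T:Kostant}, namely $\pi_\Sigma(F)=\conv(F\cap\Sigma)$ for all fibers, can hold outside the isoparametric case. Example \ref{E:Stiefel} shows that it can.

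\section{Preliminaries}
\label{S:prelim}

\subsection{Submetries}
Let $\sigma\colon Y\to X$ be a map of metric spaces. The two inclusions between $\sigma(\bar B(y,r))$ and $\bar B(\sigma(y),r)$, for all $y$ and $r$, say respectively that $\sigma$ is $1$-Lipschitz and that it has the following \emph{lifting property}:
\begin{center}
for all $y\in Y$ and $q\in X$, some $y'\in\sigma^{-1}(q)$ has $d(y,y')\leq d(\sigma(y),q)$.
\end{center}
So a submetry is the same as a map with these two properties. In particular, a submetry with non-empty domain is onto, and
\begin{equation}
\label{E:dist}
\delta_{\sigma^{-1}(S)}=\delta_S\circ\sigma\qquad\text{for every non-empty } S\subset X.
\end{equation}

\subsection{Convex sets and squared distances}
We take for granted the supporting hyperplane theorem \cite[\S 11]{Rockafellar70}: if $C\subset V$ is convex and non-empty, and $z\in V$ is not an interior point of $C$, then there is a unit vector $u$ such that
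\begin{equation}
\label{E:support}
\langle a-z,u\rangle\leq 0\qquad\text{for all } a\in C.
\end{equation}
The set $C$ need not be closed.

\begin{lemma}
\label{L:hull}
If $A\subset V$ is closed and non-empty, then $\conv(A)=H_V(A)$.
\end{lemma}

\begin{proof}
After a translation, it is enough to decide when the origin belongs to each side. Since $A$ is closed, $0\in H_V(A)$ means that, for some constant $c$,
\begin{equation}
\label{E:star}
\text{for every $y\in V$ there is $a\in A$ with }\ \|y-a\|^2-\|y\|^2\leq c.
\end{equation}
If $0=\sum t_ia_i$ is a convex combination of points of $A$, then the average
\[\sum t_i\big(\|y-a_i\|^2-\|y\|^2\big)=\sum t_i\|a_i\|^2\]
does not depend on $y$. So \eqref{E:star} holds with this number as $c$.

Conversely, we show that \eqref{E:star} implies $0\in\conv(A)$ by induction on $\dim V$, the case $V=\{0\}$ being trivial. If $0\notin\conv(A)$, choose a unit vector $u$ with $\langle a,u\rangle\leq0$ for all $a\in A$. Fix $y\in u^\perp$. Applying \eqref{E:star} to $y+nu$, for $n=1,2,\dots$, gives $a_n\in A$ with
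\[\|y-a_n\|^2+2n\,|\langle a_n,u\rangle|\leq\|y\|^2+c.\]
Thus $(a_n)$ is bounded, and any limit point $a$ lies in $A\cap u^\perp$ and satisfies $\|y-a\|^2\leq\|y\|^2+c$. In other words, $A\cap u^\perp$ satisfies \eqref{E:star} in the space $u^\perp$. By induction $0\in\conv(A\cap u^\perp)$, a contradiction.
\end{proof}

\begin{remark}
\label{R:Asplund}
Let $f$ equal $\frac12\|\cdot\|^2$ on $A$ and $+\infty$ elsewhere. Its Fenchel conjugate is Asplund's function $\frac12(\|\cdot\|^2-\delta_A^2)$, and $H_V(A)$ is the set where $f^{**}$ is finite. So the lemma also follows from the lower semicontinuity of convex envelopes of coercive lower semicontinuous functions, see \cite[Corollary 3.47]{RW98}.
\end{remark}

\section{Recognizing convexity in the base}
\label{S:detect}

In this section we prove Theorem \ref{MT:hull}, and deduce from it Theorem \ref{MT:quotient} and Corollary \ref{MC:isometry}.

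\begin{proof}[Proof of Theorem \ref{MT:hull}]
Let $T=\sigma^{-1}(S)$ and $x\in V$. By \eqref{E:dist}, on the fiber over $q\in X$ the function $\delta_T$ has the constant value $\delta_S(q)$, and the distance from $x$ to this fiber is $d(q,\sigma(x))$. Taking the supremum one fiber at a time,
\[\sup_{y\in V}\big(\delta_T(y)^2-\|y-x\|^2\big)=\sup_{q\in X}\big(\delta_S(q)^2-d(q,\sigma(x))^2\big).\]
Hence $H_V(T)=\sigma^{-1}(H_X(S))$. As $T$ is closed and non-empty, Lemma \ref{L:hull} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:quotient}]
Let $T=\sigma^{-1}(S)$.

(b)$\implies$(a). Let $p\in X\setminus S$, so that $\delta_S(p)>0$. For every $r>0$, the lifting property of $\delta_S$ gives a point $q$ with $d(q,p)\leq r$ and $\delta_S(q)=\delta_S(p)+r$. Then
\[\delta_S(q)^2-d(q,p)^2\geq 2r\,\delta_S(p),\]
which is unbounded in $r$. So $H_X(S)\subset S$, and Theorem \ref{MT:hull} gives $\conv(T)\subset T$.

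(a)$\implies$(b). Since $\delta_S$ is $1$-Lipschitz, only the lifting property needs checking. As in the Euclidean case (compare \cite[Example 6.6]{KL22}), we follow a normal ray. Let $p\in\overline{X\setminus S}$, pick $x\in\sigma^{-1}(p)$, and let $z$ be the point of $T$ nearest to $x$. There is a unit vector $u$ with
\[x=z+\delta_S(p)\,u\qquad\text{and}\qquad\langle a-z,u\rangle\leq0\quad\text{for all } a\in T.\]
Indeed, if $x\notin T$, take the direction of $x-z$. If $x\in T$, then $x=z$ is at distance zero from $V\setminus T$, by \eqref{E:dist} for the set $X\setminus S$, and \eqref{E:support} provides $u$.

It follows that $\delta_T(z+tu)=t$ for all $t\geq0$. So the $1$-Lipschitz curve $\gamma(t)=\sigma(z+tu)$ satisfies $\delta_S(\gamma(t))=t$, and passes through $p$ at time $\delta_S(p)$. It lies in $X\setminus S$ for $t>0$, hence in $\overline{X\setminus S}$ for $t\geq0$. Since $d(p,\gamma(t))\leq|\delta_S(p)-t|$, the point $\gamma(t)$ is the required lift of $t$.
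\end{proof}

\begin{proof}[Proof of Corollary \ref{MC:isometry}]
Let $S\subset X$ be arbitrary. The set $\sigma^{-1}(S)$ is convex exactly when it contains $\conv(\sigma^{-1}(\{p,q\}))$ for all $p,q\in S$. By Theorem \ref{MT:hull}, this means that
\[H_X(\{p,q\})\subset S\qquad\text{for all } p,q\in S.\]
This condition involves only the metric of $X$, so it holds for $S$ if and only if it holds for $\varphi(S)$. The same is true of closedness, because \eqref{E:dist} shows that $\sigma^{-1}(S)$ is closed exactly when $S$ is.
\end{proof}

\section{Fat sections}
\label{S:fatsections}

\begin{proof}[Proof of Theorem \ref{MT:fatsection}]
(a) Let $x\in F$. For every $y\in\Sigma$, equation \eqref{E:dist} for the submetry $\sigma|_\Sigma$ gives $\delta_{F\cap\Sigma}(y)=d(\sigma(y),\sigma(x))\leq\|y-x\|$. By Pythagoras' theorem,
\[\delta_{F\cap\Sigma}(y)^2-\|y-\pi_\Sigma(x)\|^2\leq\|x-\pi_\Sigma(x)\|^2.\]
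The right-hand side does not depend on $y$. So Lemma \ref{L:hull}, applied in $\Sigma$ to the non-empty closed set $F\cap\Sigma$, gives $\pi_\Sigma(x)\in\conv(F\cap\Sigma)$. This is the stated inclusion. As $\pi_\Sigma$ is linear, it implies the first inclusion in
\[\pi_\Sigma(\conv(F))\subset\conv(F\cap\Sigma)\subset\conv(F)\cap\Sigma\subset\pi_\Sigma(\conv(F)),\]
and the other two are trivial.

(b) By (a), every fiber $F\subset K$ has $\pi_\Sigma(F)\subset\conv(F\cap\Sigma)\subset K\cap\Sigma$. Since $K$ is a union of fibers, $\pi_\Sigma(K)\subset K\cap\Sigma$, and the opposite inclusion is trivial.

(c) Apply Corollary \ref{MC:isometry} with $\sigma'=\sigma|_\Sigma$ and $\varphi$ the identity of $X$. The resulting bijection is $K\mapsto K\cap\Sigma$, which agrees with $K\mapsto\pi_\Sigma(K)$ by (b).
\end{proof}

\section{Examples}
\label{S:examples}

Nothing above depends on this section. The first example shows that dropping the hypothesis on the origin adds new cases to Theorem \ref{MT:fatsection}.

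\begin{example}
Let $\Sigma\subset V$ be a subspace, and let $K\subset\Sigma$ be a closed convex set with more than one point and with empty interior in $\Sigma$. For instance, take a segment in a plane in $\R^3$. Theorem \ref{MT:quotient}, applied to the identity maps of $V$ and $\Sigma$, shows that $\delta_K\colon V\to[0,\infty)$ is a submetry with fat section $\Sigma$. None of its fibers is a single point.
\end{example}

The second example answers the question recalled in the Introduction.

\begin{example}
\label{E:Stiefel}
Let $k\geq2$ and $n\geq2k$, and let $\O(n)$ act by left multiplication on the space $V$ of real $n\times k$ matrices. The subspace $\Sigma\cong\R^{k\times k}$ of matrices whose last $n-k$ rows vanish is a fat section of $V\to V/\O(n)$, see \cite[Section 5]{Mendes22}. The orbit of $M\in\R^{k\times k}$ is
\[F=\{QM\mid Q\in V,\ Q^TQ=I_k\}.\]
The top $k\times k$ block $C$ of such a $Q$ has operator norm at most $1$. Since $n\geq2k$, every such $C$ occurs, by the classical dilation that stacks $C$, $(I_k-C^TC)^{1/2}$ and $n-2k$ zero rows. Hence $\pi_\Sigma(F)=\{CM\mid\|C\|_{\mathrm{op}}\leq1\}$ is convex, and it equals $\conv(F\cap\Sigma)$ by Theorem \ref{MT:fatsection}(a).

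The orbits do not form an isoparametric foliation. Indeed, the normal space to the principal orbit through $I_k$ consists of the symmetric matrices $P\in\Sigma$, and the shape operator of $P$ acts on the tangent vectors $Y\in\Sigma^\perp$ by $Y\mapsto-YP$. For $k\geq2$ these operators do not all commute, so the normal bundle is not flat.
\end{example}

\end{document}
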